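# A Photonic Hash Function with Provable Quantum Resistance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hatanaka *et al.* proposed a hash function that reads one decimal digit from each three-mode correlation of a Gaussian boson sampler, and supported its security by simulations with up to 16 modes. We give a security proof for this function, with a Haar-random interferometer, padded messages, a shortened output and logarithmically many decimals. Under the learning with errors assumption, it is preimage, second preimage, and collision resistant against quantum adversaries. Moreover, no efficient adversary can find two distinct messages whose hash values differ in a fraction of positions bounded away from one half. The proof plants a lattice problem in the low-order digits of a unitary matrix while keeping the matrix exactly Haar distributed. A second readout has the same security and hashes $N/\ln^2N$ bits on $N$ modes with $\tilde O(N^2)$ shots. We show that this sampling cost is optimal up to logarithms among local readouts.

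## I. Introduction

Hash functions protect signatures, commitments and blockchains, and these systems must remain secure once large quantum computers exist. One line of research builds hash functions from quantum dynamics, such as quantum walks [1] and coarse-grained boson sampling [2,3]. Hatanaka *et al.* [4] proposed a version based on Gaussian boson sampling (GBS) [5], whose squeezed inputs are available in present experiments. They tested its confusion, diffusion and collision statistics numerically for $N\le16$ modes, and estimated a sampling cost nearly independent of $N$.

Such statistics do not exclude an attacker who exploits the structure of the function. Recent reviews describe the security of boson-sampling functions as conjectural [6,7]. The hardness of sampling does not fill the gap, because broad classes of expectation values in linear optics can be estimated classically [8–10].

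In this paper, we base the security of the GBS hash function on the learning with errors (LWE) problem, and hence on worst-case lattice problems. To our knowledge, this is the first reduction from a standard assumption for a boson-sampling hash function. The key is an ordinary Haar-random interferometer, and the guarantee tolerates a constant fraction of wrong output bits. We also determine the necessary precision and number of shots. Both must grow with $N$.

Lattice-based hashing goes back to Ajtai [11], and we use the lossy-key method of Refs. [12,13]. Lattice reductions for real Gaussian matrices appear in Refs. [14–16], the last of which constructs a robust locality-sensitive hash. The closest classical function is the square-wave perceptron, which applies the same parity rounding to a matrix with independent entries. Benedetti *et al.* conjectured its collision resistance, after an error-correcting code, from an overlap gap [17]. They proved hardness against online algorithms for a related activation [18]. Our setting poses three difficulties: the entries of a unitary are dependent, the correlations are nonlinear in the message, and each correlation contributes only one bit. The main new tool is an exact Haar sampler whose low-order digits can be prescribed.

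Section II defines the hash function. Section III proves its security and analyzes the precision and the sampling cost. Section IV treats blockchains, and Section V concludes. The appendices contain the technical proofs.

## II. Photonic hash function

The public key is an $N\times N$ unitary $U$, which gives the output operators $a_t=\sum_iU_{ti}a_i^{\rm in}$. Reference [4] uses a random brickwork circuit and argues numerically that it resembles the Haar measure. We draw $U$ from the Haar measure itself, which can be programmed in a beamsplitter mesh of depth $N$ [19].

As in Ref. [4], a string $\boldsymbol b\in\{0,1\}^N$ is encoded by preparing input mode $i$ in the squeezed vacuum with parameter $r=b_i$. Put $s=\sinh1$ and $s'=\cosh1$. The output is a zero-mean Gaussian state with

$$
\mathcal N_{tu}=\langle a_t^\dagger a_u\rangle=s^2\sum_ib_i\overline{U_{ti}}U_{ui},\qquad
\mathcal M_{tu}=\langle a_ta_u\rangle=-ss'\sum_ib_iU_{ti}U_{ui}.\tag{1}
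$$

Both matrices have operator norm at most $ss'$.

Let $\lambda$ be the security parameter. We hash $\ell$ bits to $m$ bits, where

$$
m/(\lambda\ln\lambda)\to\infty,\qquad 2m\le\ell,\qquad \ell,N\le{\rm poly}(\lambda).
$$

A message $x\in\{0,1\}^\ell$ is padded to

$$
\boldsymbol b(x)=(\underbrace{1,\dots,1}_{P},x_0,x_1,\dots,x_\ell,0,\dots,0),\qquad P=\lfloor N/50\rfloor,\quad x_0=1.
$$

Let $J_1,\dots,J_m$ be consecutive disjoint blocks of $p$ output modes, and let $n_t=a_t^\dagger a_t$. We consider two readouts.

| Readout | Observable $C_j$ | $p$ | Modes | Decimal parameter $k$ |
|---|---|---|---|---|
| Product | $\prod_{t\in J_j}n_t$ | $3$ | $N\ge\ell^3$ | $\lceil\log_{10}(N\ell^{2/5})\rceil$ |
| Sum | $\sum_{t\in J_j}n_t$ | $\lceil\ln\ell\rceil$ | $N\ge\ell\ln^2\ell$ | $\lceil\log_{10}N\rceil+1$ |

With $K=10^k$ and $\mu_j(x)=\langle C_j\rangle_{\boldsymbol b(x)}$, the hash value is

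$$
H(x)_j=\lfloor K\mu_j(x)\rfloor\bmod 2,\qquad j=1,\dots,m.\tag{2}
$$

The product readout is the function of Ref. [4], evaluated on padded inputs and restricted to $m$ of its output bits. The sum readout uses fewer modes.

By Wick's theorem, $\mu_j$ is a polynomial of degree at most three in the moments (1) [20]. Thus $H$, like the function of Ref. [4], is classically computable in polynomial time. We claim no quantum advantage for its evaluation.

We describe algorithms in real arithmetic, as is customary for continuous lattice problems [14]. Storing the key and running the reduction with polynomially many bits changes the probabilities below only negligibly.

## III. Security analysis

We write $d$ for the Hamming distance and $\|y\|$ for the distance from $y\in\mathbb R$ to the nearest integer. A quantity is *negligible* if it is $\lambda^{-\omega(1)}$.

Let $q$ be a prime in $[\ell^2,2\ell^2]$, and put $\alpha=1/(\ell\ln^2\ell)$. For a uniform secret $z\in\mathbb Z_q^\lambda$, an LWE sample is

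$$
\bigl(A,\ \langle z,A\rangle/q+e\bmod1\bigr),
$$

where $A\in\mathbb Z_q^\lambda$ is uniform and $e$ has density proportional to $e^{-\pi e^2/\alpha^2}$.

**Assumption (LWE).** No polynomial-time quantum algorithm distinguishes polynomially many such samples from uniform elements of $\mathbb Z_q^\lambda\times[0,1)$ with non-negligible advantage.

Since $\alpha q>2\sqrt\lambda$ for large $\lambda$, a distinguisher would give a polynomial-time quantum algorithm that approximates the shortest independent vectors problem, on every $\lambda$-dimensional lattice, within a factor $\tilde O(\lambda/\alpha)=\tilde O(\lambda\ell)$ [21,22].

### A. Unpredictability of the hash function

#### 1. Confusion, diffusion and collision resistance

Fix a constant $0<\epsilon<1/8$. We call position $j$ *fragile* for $x$ if $\|K\mu_j(x)\|\le\epsilon$. These are the positions where a small estimation error can change the output bit.

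**Theorem 1.** *Assume LWE, and take either readout. A polynomial-time quantum adversary who receives a Haar-random key $U$ has negligible probability of succeeding in any of the following tasks.*

*(a) Find $x\ne x'$ with $|d(H(x),H(x'))-m/2|>\epsilon m$.*

*(b) Name $c^*\in\{0,1\}^m$ before $U$ is drawn, and then find $x$ with $|d(H(x),c^*)-m/2|>\epsilon m$.*

*(c) Find $x$ with more than $3\epsilon m$ fragile positions.*

Part (a) contains collision resistance and second preimage resistance. It also gives diffusion in a strong form: any change of message that an efficient adversary can find flips about half of the output bits. Part (b) gives confusion, by taking $c^*$ to be $m$ bits of a fixed message.

Preimage resistance follows from (a). Let $x$ be uniform, and suppose that an algorithm given $H(x)$ returns a preimage $x'$. The probability that $x'=x$ is at most $2^{m-\ell}$, and in every other case we obtain a collision.

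#### 2. Linear response and planting

Let ${\rm wt}(\boldsymbol b)$ be the Hamming weight. We call $U$ *$\boldsymbol b$-typical* if, for all $t,u,i$,

$$
|U_{ti}|^2\le\frac{\ln^2N}{N},\qquad
\Bigl|\mathcal N_{tu}-\delta_{tu}\frac{s^2{\rm wt}(\boldsymbol b)}{N}\Bigr|\le\frac{\ln N}{\sqrt N},\qquad
|\mathcal M_{tu}|\le\frac{\ln N}{\sqrt N}.\tag{3}
$$

Let $\boldsymbol b^0$ have ones in exactly the first $P$ positions, and define

$$
\varphi_j=\tfrac K2\langle C_j\rangle_{\boldsymbol b^0},\qquad
w_{ji}=\sum_{t\in J_j}|U_{t,P+1+i}|^2\quad(0\le i\le\ell).
$$

The offset $\varphi_j$ depends only on the first $P$ columns of $U$. Set $g=Ks^2/2$ for the sum readout. For the product readout, set $g=K\nu^2s^2/2$ with $\nu=s^2P/N$.

**Lemma 1.** *For each fixed $\boldsymbol b$, a Haar-random $U$ is $\boldsymbol b$-typical except with negligible probability. If $U$ is $\boldsymbol b^0$-typical, then uniformly in $x$ and $j$,*

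$$
\tfrac K2\mu_j(x)=\varphi_j+\sum_{i=0}^{\ell}x_i\,gw_{ji}+o(1).\tag{4}
$$

The next lemma lets us choose the coefficients in Eq. (4) modulo one without changing the distribution of the key.

**Lemma 2.** *There are $\eta=o(1/\ell)$ and a randomized polynomial-time algorithm that maps any $T\in[0,1)^{m\times(\ell+1)}$ to a unitary $U$, with the following properties. The first $P$ columns of $U$ are drawn without reading $T$. If $T$ is uniform, then $U$ is exactly Haar distributed and, except with negligible probability,*

$$
\|gw_{ji}-T_{ji}\|\le\eta\qquad\text{for all }j,i.\tag{5}
$$

The lemmas are proved in Appendices A and B.

#### 3. Proof of Theorem 1

Suppose that an adversary succeeds in one of the tasks with probability $\beta$. We build a distinguisher. It receives a uniform matrix $A\in\mathbb Z_q^{\lambda\times\ell}$ with columns $A_i$, and numbers $T_{ji}$ for $1\le j\le m$ and $1\le i\le\ell$. These numbers are either uniform and independent of $A$, or

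$$
T_{ji}=\langle z_j,A_i\rangle/q+e_{ji}\bmod1,\tag{6}
$$

with independent secrets $z_j$ and errors $e_{ji}$. Replacing the rows one at a time shows that the two cases are indistinguishable under LWE.

The distinguisher draws the entries $T_{j0}$ uniformly, computes $U$ by Lemma 2, and gives $U$ to the adversary. In task (b), it collects $c^*$ first. It accepts if all of the following hold:

1. $U$ is $\boldsymbol b^0$-typical and satisfies Eq. (5).
2. The adversary succeeds.
3. In task (a), $Ax\ne Ax'\pmod q$.

Each condition can be checked in polynomial time.

*Uniform case.* The key is Haar distributed, and condition 1 fails with negligible probability. The adversary's output is independent of $A$, so a pair $x\ne x'$ has $Ax=Ax'$ with probability $q^{-\lambda}$. The acceptance probability is therefore at least $\beta$ minus a negligible amount.

*LWE case.* Except with negligible probability, $|e_{ji}|\le\alpha\ln\ell$ for all $j,i$. For $\sigma\in\mathbb Z_q^\lambda$, define

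$$
Y_j(\sigma)=\varphi_j+T_{j0}+\langle z_j,\sigma\rangle/q\bmod1,\qquad h(\sigma)_j=\lfloor2Y_j(\sigma)\rfloor.
$$

If condition 1 holds, Eqs. (4)–(6) give, for every $x$ and $j$ and for large $\lambda$,

$$
\bigl\|\tfrac K2\mu_j(x)-Y_j(Ax)\bigr\|\le o(1)+(\ell+1)\eta+\frac1{\ln\ell}\le\frac\epsilon{20}.\tag{7}
$$

Thus the hash value essentially depends on $x$ only through $Ax$, which takes at most $q^\lambda$ values.

We next show that the words $h(\sigma)$ form a good code. Fix $c^*$ and the first $P$ columns of $U$, but do not impose condition 1. The pairs $(T_{j0},z_j)$ are still independent and uniform. For each $\sigma$, the numbers $Y_j(\sigma)$ are therefore independent and uniform in $[0,1)$.

For $\sigma'\ne\sigma$, the difference $Y_j(\sigma')-Y_j(\sigma)$ modulo one is uniform on the multiples of $1/q$ and independent of $Y_j(\sigma)$. A shift by $y$ moves a uniform point to the other half of the circle with probability $2\|y\|$. Hence, independently for each $j$,

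$$
\Pr[h(\sigma)_j\ne h(\sigma')_j]=\frac1q\sum_{t=0}^{q-1}2\Bigl\|\frac tq\Bigr\|=\frac12-\frac1{2q^2}.
$$

By Hoeffding's inequality and a union bound, the following hold for all $\sigma\ne\sigma'$:

$$
|d(h(\sigma),h(\sigma'))-m/2|\le\epsilon m/2,\qquad |d(h(\sigma),c^*)-m/2|\le\epsilon m/2,\tag{8}
$$

$$
\#\{j:\|2Y_j(\sigma)\|\le0.1\epsilon\}\le\epsilon m/4,\qquad
\#\{j:\|2Y_j(\sigma)\|\le1.1\epsilon\}\le3\epsilon m.\tag{9}
$$

The two counts in Eq. (9) have means $0.2\epsilon m$ and $2.2\epsilon m$. The total failure probability is $O(q^{2\lambda})e^{-\Omega(\epsilon^2m)}$. This is negligible because $\ln q=O(\ln\lambda)$ and $m/(\lambda\ln\lambda)\to\infty$.

By Eq. (7), $K\mu_j(x)$ is within $0.1\epsilon$ of $2Y_j(Ax)$ modulo two. The first bound in Eq. (9) then gives

$$
d(H(x),h(Ax))\le\epsilon m/4\qquad\text{for every }x.
$$

Together with Eq. (8), this excludes success in task (b), and in task (a) whenever condition 3 holds. A fragile position has $\|2Y_j(Ax)\|\le1.1\epsilon$, so the second bound in Eq. (9) excludes success in task (c).

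The distinguisher thus accepts with negligible probability in the LWE case. Comparing the two cases shows that $\beta$ is negligible. ∎

### B. Choice of decimal parameter $k$

The growth of $k$ with $N$ is necessary. Flipping input bit $i$ changes each moment (1) on $J_j$ by $O(\sum_{t\in J_j}|U_{ti}|^2)$. For a typical key and either readout, $\mu_j$ therefore changes by $O(p\ln^2N/N)$.

Suppose that $10^k\le N/\ln^4N$. Then every $K\mu_j$ moves by $o(1)$, so only fragile positions can flip. Since $3\epsilon<1/2-\epsilon$, any two messages that differ in one bit solve task (a) or task (c). Theorem 1 thus requires

$$
k\ge\log_{10}N-O(\ln\ln N).
$$

The sum readout meets this bound up to the last term. The product readout uses $k\le\frac{17}{15}\log_{10}N+1$.

Some restriction of the inputs is also necessary. If ${\rm wt}(\boldsymbol b)=1$ and $U$ is typical, all moments (1) are $O(\ln^2N/N)$. Every three-mode correlation is then $O(\ln^6N/N^3)$. For $10^k\le N^2$ and large $N$, all unpadded inputs of weight one hash to the zero string.

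### C. Sampling cost of the hash function

**Theorem 2.** *Let $U$ and $x$ be arbitrary. With probability $1-\delta$, photon counting yields a string that agrees with $H(x)$ at every position that is not fragile, using*

$$
N_{\rm shot}=\begin{cases}O\bigl(N^2\ln N\,\ln(m/\delta)\bigr)&\text{(sum readout)},\\ O\bigl(N^2\ell^{4/5}\ln(m/\delta)\bigr)&\text{(product readout)}.\end{cases}
$$

*Proof.* For the sum readout, Wick's theorem gives

$$
{\rm Var}\,C_j=\sum_{t\in J_j}\mathcal N_{tt}+\sum_{t,u\in J_j}\bigl(|\mathcal N_{tu}|^2+|\mathcal M_{tu}|^2\bigr)=O(p).
$$

For the product readout, the variance is a fixed polynomial in bounded moments and is $O(1)$.

By Chebyshev's inequality, a mean over $O(K^2\epsilon^{-2}{\rm Var}\,C_j)$ shots is within $\epsilon/K$ of $\mu_j$ with probability at least $3/4$. The median of $O(\ln(m/\delta))$ such means is that accurate for all $j$ with probability $1-\delta$. An error of this size changes Eq. (2) only at fragile positions. ∎

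We now give lower bounds. Consider a device that obtains output bit $j$ by an arbitrary measurement on $N_{\rm shot}$ copies of the modes in a block $J_j$. We say that it *resolves* two inputs $\boldsymbol b,\boldsymbol b'$ if there are strings $c,c'$ with $d(c,c')\ge0.4m$ such that its outputs on these inputs have expected distance at most $m/8$ from $c$ and $c'$, respectively. This is a weak requirement of diffusion together with reproducibility.

**Theorem 3.** *Fix $\boldsymbol b,\boldsymbol b'$ that differ in one bit, and suppose that the device resolves them.*

*(a) For every $U$, if each mode lies in at most three blocks, then $N_{\rm shot}=\Omega(m)$.*

*(b) Suppose that the blocks are disjoint and of size $p\le\ln N+1$, and that both inputs have weight at least $N/50$. With probability $1-o(1)$ over a Haar-random $U$, every such device has $N_{\rm shot}=\Omega(N^2/p^2)$.*

The proof is in Appendix C. Part (b) shows that the sum readout is optimal up to logarithmic factors. Part (a) applies to the brickwork circuit of Ref. [4], where $m=N$ and the blocks are overlapping triples. A sampling cost independent of $N$ is therefore incompatible with diffusion at large $N$.

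## IV. Application to blockchain

A blockchain needs independent parties to agree on a hash value, although their devices may disagree at fragile positions. Theorem 1 permits a tolerant rule: accept a published value $c$ for a message $x$ if one's own estimate is within distance $m/8$ of $c$.

Take $\epsilon=1/50$ and a negligible $\delta$. By Theorems 1(c) and 2, an honest estimate for any efficiently generated message is within $0.06m$ of $H(x)$, except with negligible probability. Two honest estimates are then within $0.12m$ of each other, so honest values are accepted.

If one value were accepted for two messages $x\ne x'$, we would have

$$
d(H(x),H(x'))\le2(0.125+0.06)m=0.37m.
$$

Theorem 1(a) makes this infeasible. A published value therefore binds its block, even against a quantum attacker. We make no claim about the finer cost estimates needed for proof of work.

Known uniform loss is also tolerated. A constant transmissivity $\tau$ multiplies $\mu_j$ by $\tau$ for the sum readout and by $\tau^3$ for the product readout. Dividing out this factor costs a constant factor in shots. Uncalibrated systematic errors must remain small compared with $\epsilon10^{-k}$.

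## V. Discussions and conclusions

We have shown that rounded GBS correlations in a Haar-random interferometer give a compressing hash function whose quantum resistance follows from worst-case lattice problems. The reduction covers collisions, near-collisions, preimages and reproducibility. For the sum readout, the precision $10^k=\Theta(N)$ and the sampling cost $\tilde O(N^2)$ are optimal up to logarithms among local readouts.

The results are asymptotic, and we have not optimized the constants for any particular device size. The security proof covers Haar-random keys and does not extend as written to the brickwork angle distribution of Ref. [4]. Extending it to that distribution, and reducing the requirement $N\ge\ell^3$ for the three-mode readout, remain open.

## Appendix A: Linear response of the correlations

We prove Lemma 1.

*Typicality.* A Haar entry satisfies $\Pr[|U_{ti}|^2>y]=(1-y)^{N-1}$. The moments (1) have means $\delta_{tu}s^2{\rm wt}(\boldsymbol b)/N$ and $0$. Their real and imaginary parts are $4$-Lipschitz functions of $U$ in the Hilbert–Schmidt norm.

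An $L$-Lipschitz function $f$ of a Haar unitary obeys $\Pr[f\ge\mathbb Ef+y]\le e^{-Ny^2/(12L^2)}$ [23]. Each inequality in Eq. (3) therefore fails with probability $e^{-\Omega(\ln^2N)}$. A union bound over the $O(N^2)$ inequalities proves the first claim.

*Linearization.* For the sum readout, Eq. (4) is exact by Eq. (1).

For the product readout, label the block's modes $1,2,3$. Then $\mu_j=\langle a_1^\dagger a_2^\dagger a_3^\dagger a_1a_2a_3\rangle$ is a sum over 15 pairings. Call this cubic polynomial $F(X)$, where $X$ lists the block's moments and their conjugates.

One pairing gives $\mathcal N_{11}\mathcal N_{22}\mathcal N_{33}$. Every other pairing has at least two factors that connect different modes. Let $X^*$ be the point $\mathcal N=\nu I$, $\mathcal M=0$. At $X^*$, the derivative of $F$ with respect to each $\mathcal N_{tt}$ is $\nu^2$, and all other first derivatives vanish.

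Let $X^0$ and $X^0+\Delta$ be the moments for $\boldsymbol b^0$ and $\boldsymbol b(x)$. By Eqs. (1) and (3), the entries of $X^0-X^*$ are at most $\delta_0=\ln N/\sqrt N$ in modulus. Those of $\Delta$ are at most $\delta_1=O(\ell\ln^2N/N)$. The second derivatives of $F$ are bounded on the relevant region, so

$$
F(X^0+\Delta)-F(X^0)=\nu^2s^2\sum_{i=0}^\ell x_iw_{ji}+O\bigl(\delta_1(\delta_0+\delta_1)\bigr).
$$

Since $K=\Theta(N\ell^{2/5})$ and $N\ge\ell^3$, the error multiplied by $K$ is

$$
O\!\left(\frac{\ell^{7/5}\ln^3N}{\sqrt N}+\frac{\ell^{12/5}\ln^4N}{N}\right)=o(1).\qquad∎
$$

## Appendix B: Planting digits in a Haar-random interferometer

We prove Lemma 2.

*The algorithm.* Draw the first $P$ columns from the Haar measure. For $i=0,\dots,\ell$, construct column $P+1+i$ as follows. Let $V$ be the orthogonal complement of the columns already fixed, and start with a uniform unit vector $u\in V$. For $j=1,\dots,m$, perform these steps:

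1. Let $W$ consist of the vectors in $V$ that vanish on $J_1\cup\dots\cup J_{j-1}$, and let $\Pi$ be the projector onto $W$. Put $v_0=u-\Pi u$ and $\rho=|\Pi u|$.
2. Draw $R=\ell^5$ independent candidates $v=v_0+\rho\,\omega$, with $\omega$ uniform on the unit sphere of $W$.
3. Sort the candidates by the score $g\sum_{t\in J_j}|v_t|^2\bmod1$. Replace $u$ by the candidate of rank $\lfloor RT_{ji}\rfloor+1$.

The final $u$ is the new column. Complete the remaining columns from the Haar measure. All operations are linear algebra and normalization of Gaussian vectors. Later steps leave the entries in $J_j$ unchanged, so the selected score equals $gw_{ji}\bmod1$.

*Exactness.* Assume from now on that $T$ is uniform. The selected rank is uniform and independent of the candidates and of all earlier choices. The selected vector thus has the law of a single candidate.

In distribution, each step applies an independent Haar unitary of $W$ to $u$. This preserves the uniform measure on the unit sphere of $V$. Each column is therefore uniform given its predecessors, and $U$ is Haar distributed.

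*Nondegeneracy.* Call a step *regular* if $\rho^2\ge1/2$ and the principal block $\Pi_{J_jJ_j}$ is at least $I/2$. Regularity is determined before the candidates are drawn. We show that all steps are regular, except with probability $e^{-\Omega(N)}$.

Let $Z$ be the submatrix of $U$ formed by the rows in $\bigcup_jJ_j$ and the first $P+\ell+1$ columns. For large $\lambda$, its two dimensions sum to at most $N/40$.

The unit sphere of $\mathbb C^D$ has a $1/4$-net with at most $81^D$ points. The norm $\|Z\|_{\rm op}$ is at most twice the maximum of $|\langle y,Zy'\rangle|$ over two such nets. Each of these inner products is distributed as a Haar entry. Hence

$$
\Pr\bigl[\|Z\|_{\rm op}>1/\sqrt2\bigr]\le81^{N/40}(7/8)^{N-1}=e^{-\Omega(N)}.
$$

Suppose that $\|Z\|_{\rm op}\le1/\sqrt2$. Take $y$ supported on $\bigcup_jJ_j$ and $y'$ in the span of the first $P+\ell+1$ columns. Then $|\langle y,y'\rangle|\le|y||y'|/\sqrt2$, which implies

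$$
|y-y'|^2\ge\tfrac12\max(|y|^2,|y'|^2).\tag{B1}
$$

The space $W^\perp$ is spanned by the earlier columns and the coordinate vectors of the earlier blocks. A unit vector supported on $J_j$ is orthogonal to those coordinate vectors. By Eq. (B1), its squared distance from $W^\perp$ is at least $1/2$, so $\Pi_{J_jJ_j}\ge I/2$.

Likewise, the finished column is orthogonal to the earlier columns, so its squared distance from $W^\perp$ is at least $1/2$. This distance equals $\rho$, because later steps preserve both $v_0$ and the norm of $u$. The step is therefore regular.

*Distribution of the score.* Condition on the past at a regular step, and let $D=\dim W$, so that $N/2\le D\le N$. The restriction of a candidate to $J_j$ has the form

$$
(v_0)_{J_j}+\rho L\xi,\qquad LL^\dagger=\Pi_{J_jJ_j},
$$

where $\xi$ consists of $p$ coordinates of a uniform unit vector in $\mathbb C^D$. By the Diaconis–Freedman theorem [24], $\xi$ is within total variation distance $O(p/D)$ of a circular complex Gaussian with covariance $I/D$. The restriction is thus within $O(p/N)$ of a Gaussian vector $G$ with some mean and with covariance at least $I/(4N)$.

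For a circular complex Gaussian $\zeta$ with mean $\zeta_0$ and variance $\kappa$,

$$
\bigl|\mathbb E\,e^{{\rm i}y|\zeta|^2}\bigr|=\frac{1}{\sqrt{1+y^2\kappa^2}}\exp\!\left(-\frac{y^2\kappa|\zeta_0|^2}{1+y^2\kappa^2}\right)\le\frac1{|y|\kappa}.
$$

Diagonalizing the covariance of $G$ gives, for every integer $h\ne0$,

$$
\bigl|\mathbb E\,e^{2\pi{\rm i}hg|G|^2}\bigr|\le(\gamma/|h|)^p,\qquad\gamma=\frac{2N}{\pi g}.
$$

Summing the Fourier series, with $p\ge2$, shows that the density of $g|G|^2\bmod1$ differs from $1$ by at most $4\gamma^p$. The distribution function $\Phi$ of the true score therefore satisfies

$$
\sup_{0\le y\le1}|\Phi(y)-y|\le4\gamma^p+O(p/N).\tag{B2}
$$

For the sum readout, $g\ge5s^2N$ gives $\gamma<e^{-2}$. Hence $\gamma^p\le\ell^{-2}$, and $p/N=O(1/(\ell\ln\ell))$. For the product readout, $\gamma^3=O(\ell^{-6/5})$ and $p/N=O(\ell^{-3})$. In both cases the right side of Eq. (B2) is $o(1/\ell)$.

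*Accuracy.* Let $\Phi_R$ be the empirical distribution function of the $R$ scores. The Dvoretzky–Kiefer–Wolfowitz inequality [25] gives

$$
\Pr\bigl[\sup|\Phi_R-\Phi|>\ell^{-2}\bigr]\le2e^{-2R\ell^{-4}}=2e^{-2\ell}.
$$

At a regular step the score has no atoms, so the selected score $y$ satisfies $|\Phi_R(y)-T_{ji}|\le1/R$. Outside the event above, Eq. (B2) yields

$$
|y-T_{ji}|\le4\gamma^p+O(p/N)+\ell^{-2}+\ell^{-5}=:\eta=o(1/\ell).
$$

A union bound over the $m(\ell+1)$ steps proves Eq. (5). ∎

## Appendix C: Lower bounds on the sampling cost

We prove Theorem 3. Let $b_i=0$ and $b_i'=1$, and put $w_j=\sum_{t\in J_j}|U_{ti}|^2$. Let $\tau_j$ be the trace distance between the $N_{\rm shot}$-fold copies of the two reduced states on $J_j$.

Where $c_j\ne c_j'$, the device's two error probabilities sum to at least $1-\tau_j$. Summing over these positions gives

$$
\sum_j\tau_j\ge0.4m-m/4=0.15m.\tag{C1}
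$$

*Part (a).* We claim that $\tau_j=O(\sqrt{N_{\rm shot}w_j})$. We may assume $w_j<1/2$, since otherwise the claim is trivial.

Let $f$ be the normalized restriction of column $i$ to the complement of $J_j$. Then

$$
U^\dagger f=\sqrt{1-w_j}\,e_i+\sqrt{w_j}\,e'
$$

for a unit vector $e'\perp e_i$. Let $B=e^{\theta Q}$ be the beamsplitter between the input modes $e_i$ and $e'$ that takes $e_i$ to $U^\dagger f$. Its angle is $\theta=\arcsin\sqrt{w_j}$.

Write $\psi$ and $S_i\psi$ for the two input states, where $S_i$ is the squeezer on mode $i$. The operator $BS_iB^\dagger$ squeezes a mode that exits entirely outside $J_j$. Hence $BS_iB^\dagger\psi$ and $\psi$ give the same reduced output on $J_j$. On the other hand,

$$
|BS_iB^\dagger\psi-S_i\psi|\le|(B^\dagger-1)\psi|+|(B-1)S_i\psi|\le\theta\bigl(|Q\psi|+|QS_i\psi|\bigr)=O(\sqrt{w_j}).
$$

The last step holds because $Q$ is quadratic in two modes and both states are Gaussian with bounded second moments.

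The states $BS_iB^\dagger\psi$ and $S_i\psi$ thus have overlap $1-O(w_j)$. Their $N_{\rm shot}$-fold copies have trace distance $O(\sqrt{N_{\rm shot}w_j})$, and taking the partial trace proves the claim.

Since $\sum_jw_j\le3$, the Cauchy–Schwarz inequality gives $\sum_j\tau_j=O(\sqrt{mN_{\rm shot}})$. Equation (C1) then implies $N_{\rm shot}=\Omega(m)$.

*Part (b).* By Lemma 1, we may assume that $U$ is typical for both inputs. Let $\Gamma$ be the real $2p\times2p$ matrix of normally ordered second moments on $J_j$ for the input $\boldsymbol b$. Equation (3) gives, in operator norm,

$$
\Gamma=\frac{s^2{\rm wt}(\boldsymbol b)}{2N}I+O\!\left(\frac{p\ln N}{\sqrt N}\right).
$$

Its eigenvalues therefore lie between two positive constants. The reduced state is consequently a mixture of coherent states, with Gaussian weights of covariance $\Gamma$. The same holds for $\boldsymbol b'$ with a matrix $\Gamma'$, and Eq. (1) gives $\|\Gamma-\Gamma'\|_{\rm HS}=O(w_j)$.

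The relative entropy of the two Gaussian weights is

$$
\tfrac12\sum_r(\chi_r-1-\ln\chi_r)=O(w_j^2),
$$

where $\chi_r$ are the eigenvalues of $\Gamma'^{-1/2}\Gamma\,\Gamma'^{-1/2}$. Additivity of relative entropy, Pinsker's inequality and data processing give $\tau_j=O(\sqrt{N_{\rm shot}}\,w_j)$.

Finally, $\sum_jw_j$ is the squared norm of $mp$ coordinates of a uniform unit vector. It has mean $mp/N$ and variance at most $mp/N^2$. By Chebyshev's inequality, it is at most $2mp/N$ with probability at least $1-1/(mp)$. Equation (C1) then yields $N_{\rm shot}=\Omega(N^2/p^2)$. ∎
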